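\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\E}{\mathfrak E}
\newcommand{\X}{\mathfrak X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\mi}{\mathrm{mi}}
\newcommand{\tll}{\mathrm{ll}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Hom}{Hom}

\title{Finite-on-Top-of-Temporal CSPs\\ via the Existential Pebble Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky and Grzywaczyk determined which first-order expansions of $k$ disjoint copies of $(\Q;<)$ have a constraint satisfaction problem that is definable in fixed-point logic with counting. They also showed that, in these cases, an ordered number sort can replace counting. We give a short proof of their classification, including its algebraic form.

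Our algorithm is the existential pebble game on a finite sample, which takes a single least fixed point to express. To prove it correct, we repeatedly apply polymorphisms to pinned versions of a winning strategy. One round assigns each variable to a copy of $\Q$, and one further round per copy orders the variables assigned to it. No round can undo an earlier one, so the interaction between different copies never has to be analysed. In particular, we need neither normal forms for algebraic products nor palette polymorphisms.
\end{abstract}

\section{Introduction}

The constraint satisfaction problem $\CSP(\B)$ of a relational structure $\B$, the \emph{template}, asks whether a given finite structure has a homomorphism to $\B$. Many efficient algorithms for such problems propagate local information until nothing changes, and can therefore be written in fixed-point logic ($\FP$) or in its extension by counting ($\FPC$). For finite templates, the only obstruction to this is the ability to encode linear equations over a finite abelian group~\cite{ABD,BartoKozik}. A template is \emph{temporal} if its domain is $\Q$ and its relations are first-order definable in $(\Q;<)$. For temporal templates there is exactly one further obstruction~\cite{BR}. It is the structure $\X=(\Q;X)$, where $X$ consists of the triples in which precisely two entries attain the minimum.

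Bodirsky and Grzywaczyk~\cite{BG} recently proved that no new obstruction appears when the two classes are combined. The purpose of this paper is to give a simpler proof of their result.

\subsection{Finite on Top of Temporal}

\begin{definition}[\cite{BG}]
For $k\geq 1$, put $[k]=\{1,\dots,k\}$, $B=[k]\times\Q$, and $C_i=\{i\}\times\Q$. The \emph{colour} of $(i,a)$ is $\pi(i,a)=i$. Let $<_i$ be the natural strict order of $C_i$, viewed as a relation on $B$, and let $\sim$ be the kernel of $\pi$. The first-order expansions of $(B;<_1,\dots,<_k,\sim)$ by finitely many relations are called \emph{finite-on-top-of-temporal}.
\end{definition}

\subsection{The Classification}

A \emph{finite affine structure} is a nontrivial finite abelian group, presented by the relation $x+y=z+t$ and all singleton unary relations. The logic $\FP^*$ and pp-constructions are recalled in Section~\ref{sec:prelim}.

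\begin{theorem}[Bodirsky and Grzywaczyk~\cite{BG}]\label{thm:main}
For every finite-on-top-of-temporal structure $\B$, the following statements are equivalent.
\begin{enumerate}
\item[(1)] Some $\FPC$ sentence defines $\CSP(\B)$.
\item[(2)] Neither $\X$ nor any finite affine structure has a pp-construction in $\B$.
\item[(3)] Some $\FP^*$ sentence defines $\CSP(\B)$.
\end{enumerate}
\end{theorem}

There is also an algebraic form. A polymorphism $f$ of $\B$ preserves $\sim$, so it acts on the colours; we denote this action by $\widetilde f$. A ternary operation $w_1$ and a quaternary operation $w_2$ are \emph{3-4 weak near-unanimity operations} if, for all $x,y$, the seven values obtained by giving $w_1$ or $w_2$ one argument $y$ and all other arguments $x$ coincide. The set $\mathcal T$ consists of the operations $\min$, $\mi$, $\tll$ on $\Q$ and their duals (Section~\ref{sec:temporal}).

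\begin{theorem}[Bodirsky and Grzywaczyk~\cite{BG}]\label{thm:algebraic}
Statements (1)--(3) hold if and only if
\begin{enumerate}
\item[(4)] $\B$ has polymorphisms of the following two kinds:
\begin{enumerate}
\item[(a)] for every $i\in[k]$, a binary $f_i$ that acts on $C_i\cong\Q$ as $e_i\circ t_i$, for some $t_i\in\mathcal T$ and some strictly increasing $e_i\colon\Q\to\Q$;
\item[(b)] $g_1$ and $g_2$ whose actions $\widetilde g_1,\widetilde g_2$ are 3-4 weak near-unanimity operations.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{Algorithm and Proof Idea}

The substance of these theorems is that (4) implies (3). On an instance with $n$ variables, our algorithm accepts if Duplicator wins the existential pebble game into the sample $[k]\times[n]$, for a number of pebbles that depends only on $\B$.

We turn a winning strategy into a solution using two constructions. We can \emph{pin} one or two variables to values allowed by the strategy, at the price of one or two pebbles. We can also apply a polymorphism to several strategies. If a strategy \emph{forces} the colour of a variable, or an equality or strict inequality between two variables, then so does every strategy built from it in these ways. We may therefore force one piece of information after another: first the colours, then the order within $C_1$, then the order within $C_2$, and so on. At the end, the strategy describes a solution.

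The main difficulty in~\cite{BG} comes from the fact that nothing is assumed about the behaviour of $f_i$ outside $C_i$. There, solutions for all colours are constructed simultaneously. This requires the syntactic normal form for algebraic products from~\cite{Products}, generation results for temporal operations, and the palette polymorphisms of~\cite{Zhuk}. In our proof, the round for colour $i$ returns a strategy for the \emph{whole} instance. Whatever $f_i$ does on the other colours, it preserves what has already been forced there, and we need to know nothing more. The only non-elementary ingredient in our proof that (4) implies (3) is a theorem of Kozik on finite templates, which \cite{BG} uses as well.

\subsection{Related Work}

Two parts of our argument are adapted from~\cite{BG}, and we prove both in full. The first is the way the colours are determined: one applies a single polymorphism to many consistency certificates, and finds this polymorphism by solving an auxiliary finite CSP. The second is the derivation of (4) from (2).

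Sampling is due to Bodirsky, Macpherson, and Thapper~\cite{BMT}, and the link between pebble games and local consistency to Kolaitis and Vardi~\cite{KV}. Mottet~\cite{Mottet} showed that local consistency on a sample solves the temporal CSPs preserved by an operation from $\mathcal T$, and Zhuk~\cite{Zhuk} showed that a singleton algorithm suffices. Lemma~\ref{lem:order} borrows from this work the use of least values in pinned strategies, and from Bodirsky and K\'ara~\cite{BodirskyKara} the induction that removes a set of minimal variables. What is new is that these steps are carried out on strategies instead of solutions, which is what allows us to treat the colours one at a time.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fixed-Point Logic}

On an input with $n$ elements, formulas of $\FP^*$ have access to a second sort $\{0,\dots,n\}$ with its linear order. They may use first-order quantifiers over both sorts, and least fixed points over tuples of both sorts. Adding counting terms gives $\FPC$; see~\cite{Otto}.

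\subsection{Structures, CSPs and Polymorphisms}

All signatures are finite and relational, with positive arities. The elements of an instance $\A$ of $\CSP(\B)$ are its \emph{variables}, and a homomorphism $\A\to\B$ is a \emph{solution}. We write $\A[W]$ for the substructure induced on $W\subseteq A$. The homomorphisms $\B^m\to\B$ are the \emph{polymorphisms} of $\B$. They form a set $\Pol(\B)$ that contains the projections and is closed under composition.

A relation is \emph{pp-definable} if it can be defined from atomic formulas by conjunction and existential quantification. In a countable $\omega$-categorical structure, every non-empty relation preserved by all polymorphisms is pp-definable~\cite{BN}. A structure $\B$ \emph{pp-constructs} $\mathfrak C$ if $\mathfrak C$ is homomorphically equivalent to a structure on some power $B^d$ whose relations, read as relations on $B$, are pp-definable in $\B$. This notion is transitive~\cite{Wonderland}.

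\begin{theorem}[\cite{ABD,BR}]\label{thm:lower}
If a structure pp-constructs $\X$ or a finite affine structure, then its CSP is not definable in $\FPC$.
\end{theorem}

From now on, $\B$ is finite-on-top-of-temporal. We call $C_i(x)$, $x=y$, and $x<_iy$ the \emph{basic formulas}. Each is equivalent to a pp-formula, since $C_i(x)$ means $\exists y\,(x<_iy)$, and so each is preserved by $\Pol(\B)$. The automorphisms of $\B$ are the maps that act on each $C_i$ as an increasing bijection. Hence two tuples lie in the same orbit precisely if they satisfy the same basic formulas. It follows that $\B$ is $\omega$-categorical and that its relations are Boolean combinations of basic formulas.

\subsection{Finite-Domain CSPs}

Let $\E$ be a finite structure. Consider an instance of $\CSP(\E)$ and a family $L$ that assigns a non-empty set $L_v\subseteq E$ to each variable $v$. The family is \emph{arc-consistent} if for every constraint $R(v_1,\dots,v_s)$, every $j$, and every $b\in L_{v_j}$, some tuple in $R\cap(L_{v_1}\times\dots\times L_{v_s})$ has $j$-th entry $b$. It is \emph{singleton arc-consistent} if, in addition, for all $v$ and $b\in L_v$ there is an arc-consistent family $L'$ with $L'_v=\{b\}$ and $L'_w\subseteq L_w$ for all $w$.

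\begin{theorem}\label{thm:finite}
Let $\E$ be a finite structure.
\begin{enumerate}
\item[(i)] If $\E$ pp-constructs no finite affine structure, then it has 3-4 weak near-unanimity polymorphisms.
\item[(ii)] If $\E$ has such polymorphisms, then every instance of $\CSP(\E)$ that admits a singleton arc-consistent family has a solution.
\end{enumerate}
\end{theorem}

Both properties in (i) characterise bounded width~\cite{BartoKozik,KKVW}; see~\cite[Theorem~1.1]{BR}. Part (ii) is Kozik's theorem that singleton arc-consistency solves all CSPs of bounded width~\cite{Kozik}.

\subsection{Temporal CSPs}\label{sec:temporal}

Besides $\min$, we use two binary operations on $\Q$ from~\cite{BodirskyKara}. Fix maps $\varepsilon_0,\varepsilon_1,\varepsilon_2\colon\Q\to\Q$ with $\varepsilon_0(a)<\varepsilon_1(a)<\varepsilon_2(a)<\varepsilon_0(b)$ for all $a<b$, and set
\[
\mi(a,b)=\begin{cases}\varepsilon_0(a)&\text{if }a=b,\\ \varepsilon_1(b)&\text{if }a>b,\\ \varepsilon_2(a)&\text{if }a<b.\end{cases}
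\]
Give $(a,b)$ the key $(0,a,b)$ if $a\leq0$ and the key $(1,b,a)$ if $a>0$. Fix an operation $\tll$ that orders the pairs as their keys are ordered lexicographically. Thus $\tll$ is injective, and
\begin{equation}\label{eq:ll}
\tll(a,b)<\tll(a',b')\qquad\text{if } a=0<a',\quad\text{or if } a,a'>0\text{ and }b<b'.
\end{equation}
The \emph{dual} of $t$ is $(a,b)\mapsto-t(-a,-b)$.

\begin{theorem}[{\cite[Theorem~1.3]{BR}}]\label{thm:temporal}
A temporal structure that pp-constructs neither $\X$ nor any finite affine structure is preserved by a constant operation or by an operation from $\mathcal T$.
\end{theorem}

The hypothesis in~\cite{BR} excludes $\X$ and the Boolean one-in-three structure. It follows from ours, because the latter structure pp-constructs all finite structures~\cite[Theorem~3.2.2]{Book}.

\section{Pebble Strategies}

Throughout Sections~\ref{sec:constructions}--\ref{sec:fp} we assume that $\B$ satisfies (4), and $\A$ denotes a non-empty instance of $\CSP(\B)$.

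\subsection{Pinning and Applying Polymorphisms}\label{sec:constructions}

\begin{definition}
Let $\ell\geq2$. An \emph{$\ell$-strategy} $H$ assigns to every $W\subseteq A$ with $|W|\leq\ell$ a \emph{finite} non-empty set $H_W$ of homomorphisms $\A[W]\to\B$, such that
\[
H_V=\{h|_V\mid h\in H_W\}\qquad\text{whenever }V\subseteq W.
\]
The \emph{list} of a variable $x$ is $H(x)=\{h(x)\mid h\in H_{\{x\}}\}$. We say that $H$ \emph{forces} a basic formula with variable set $W\subseteq A$ if every $h\in H_W$ satisfies it. A strategy \emph{refines} $H$ if it forces every basic formula that $H$ forces.
\end{definition}

We tacitly regard an $\ell$-strategy as an $\ell'$-strategy for $2\leq\ell'\leq\ell$. Note that refinement is transitive, and that a refinement of $H$ may use values that do not occur in $H$.

For $p\in H_V$, define $H^p$ by \emph{pinning} $p$:
\[
H^p_W=\{h|_W\mid h\in H_{V\cup W},\ h|_V=p\}.
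\]
For strategies $K^1,\dots,K^m$ and an $m$-ary $f\in\Pol(\B)$, define
\[
f(K^1,\dots,K^m)_W=\{f(h_1,\dots,h_m)\mid h_1\in K^1_W,\dots,h_m\in K^m_W\},
\]
where $f$ is applied pointwise. In particular, we can apply an automorphism to a strategy.

\begin{lemma}\label{lem:basic}
Let $\ell\geq2$.
\begin{enumerate}
\item[(i)] If $H$ is an $(\ell+d)$-strategy, $p\in H_V$, and $|V|\leq d$, then $H^p$ is an $\ell$-strategy that refines $H$. We have $H^p(x)=\{p(x)\}$ for $x\in V$. If $q$ is a restriction of $p$, then $H^p(x)\subseteq H^q(x)\subseteq H(x)$ for all $x\in A$.
\item[(ii)] If $K^1,\dots,K^m$ are $\ell$-strategies that refine $H$, then so is $f(K^1,\dots,K^m)$. Its list at $x$ is $f(K^1(x)\times\dots\times K^m(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $H^p_W$ is contained in $H_W$, and it is non-empty because $p$ extends to a member of $H_{V\cup W}$. For $W'\subseteq W$, the extensions of $p$ in $H_{V\cup W'}$ are exactly the restrictions of the extensions of $p$ in $H_{V\cup W}$. So $H^p$ is a strategy refining $H$. The claims about lists hold because $H$ is closed under restriction.

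(ii) The operation $f$ preserves the relations of $\B$ and the basic formulas. Applying it commutes with restriction, and $h_1,\dots,h_m$ are chosen independently from finite non-empty sets.
\end{proof}

\subsection{The Algorithm}

Let $r\geq3$ be an upper bound on the arities of the relations of $\B$, and put
\[
\ell_0=r+3k+2.
\]
The algorithm accepts $\A$ if there is an $\ell_0$-strategy all of whose values lie in the sample $S=[k]\times[n]$, where $n=|A|$. In the next two sections we show that every instance with an $\ell_0$-strategy has a solution. The test itself is implemented in Section~\ref{sec:fp}.

\section{Forcing the Colours}

The first round costs two pebbles. Its auxiliary CSP is that of~\cite[Section~4]{BG}, in a simplified form.

\begin{lemma}\label{lem:colour}
Let $\ell\geq2$. If $\A$ has an $(\ell+2)$-strategy, then it has an $\ell$-strategy that forces a colour on every variable.
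\end{lemma}

\begin{proof}
Let $H$ be an $(\ell+2)$-strategy, and let $p_1,\dots,p_m$ enumerate the members of all $H_W$ with $|W|\leq2$. For such a map $p$ and $x\in A$, put
\[
D^p_x=\pi(H^p(x)),\qquad P_x=D^{p_1}_x\times\dots\times D^{p_m}_x\subseteq[k]^m.
\]
For an $m$-ary $g\in\Pol(\B)$, the colours in the list of $x$ in $g(H^{p_1},\dots,H^{p_m})$ form the set $\widetilde g(P_x)$. So it suffices to find $g$ such that $\widetilde g$ is constant on each $P_x$.

Let $\Lambda=\{(x,u)\mid x\in A,\ u\in P_x\}$, and consider the following two subsets of $[k]^\Lambda$:
\[
R=\bigl\{(\widetilde g(u))_{(x,u)\in\Lambda}\bigm| g\in\Pol(\B)\text{ $m$-ary}\bigr\},\qquad
\Delta=\bigl\{(c(x))_{(x,u)\in\Lambda}\bigm| c\colon A\to[k]\bigr\}.
\]
We need $R\cap\Delta\neq\emptyset$. In other words, we need a solution to the instance of $\CSP([k];R,\Delta)$ that has variable set $\Lambda$ and imposes both $R$ and $\Delta$ on the tuple of all variables. The operations $\widetilde g_1,\widetilde g_2$ preserve $\Delta$, and they preserve $R$ because $\Pol(\B)$ is closed under composition. By Theorem~\ref{thm:finite}(ii), it is enough to exhibit a singleton arc-consistent family.

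For $p\in H_W$ with $|W|\leq1$, let $L^p_{(x,u)}=D^p_x$. We claim that $L^p$ is arc-consistent. Let $(y,v)\in\Lambda$ and $b\in D^p_y$. For $\Delta$, take any $c\in\prod_xD^p_x$ with $c(y)=b$. For $R$, note that by the definition of $D^p_y$, some $p_j$ extends $p$ and gives $y$ a value of colour $b$. Taking the $j$-th projection for $g$ shows that $(u_j)_{(x,u)\in\Lambda}\in R$. The entries of this tuple satisfy $u_j\in D^{p_j}_x\subseteq D^p_x$, and its entry at $(y,v)$ is $b$ because $D^{p_j}_y=\{b\}$. This proves the claim.

Now consider $L^\emptyset$, where $\emptyset$ is the empty map. Given $b\in L^\emptyset_{(y,v)}$, choose $p\in H_{\{y\}}$ with $\pi(p(y))=b$. Then $L^p$ is arc-consistent, is contained in $L^\emptyset$, and satisfies $L^p_{(y,v)}=\{b\}$. So $L^\emptyset$ is singleton arc-consistent.
\end{proof}

\section{Forcing the Order}

Each colour costs three more pebbles. Suppose that a strategy forces colour $i$ on all variables in $V\subseteq A$. We say that it \emph{orders} $V$ if, for all $x,y\in V$, it forces one of $x<_iy$, $x=y$, and $y<_ix$.

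\begin{lemma}\label{lem:order}
Let $\ell\geq2$, and let $H$ be an $(\ell+3)$-strategy that forces colour $i$ on all variables in $V\subseteq A$. Then some $\ell$-strategy refines $H$ and orders $V$.
\end{lemma}

\begin{proof}
If $V$ is empty, take $H$ itself; so let $V\neq\emptyset$. Identify $(i,a)\in C_i$ with $a$ if $t_i\in\{\min,\mi,\tll\}$, and with $-a$ otherwise. Then $f=f_i$ acts on $C_i=\Q$ as $e\circ t$, where $t\in\{\min,\mi,\tll\}$ and $e$ is strictly increasing. The order $<$ of $\Q$ is $<_i$ or its converse. We view increasing bijections of $\Q$ as automorphisms of $\B$ that fix the other colours pointwise.

Define polymorphisms $f^{[d]}$ of arity $2^d$ by $f^{[0]}=\mathrm{id}$ and $f^{[d+1]}(\bar a,\bar b)=f(f^{[d]}(\bar a),f^{[d]}(\bar b))$. Induction on $d$ shows the following for arguments in $C_i$.
\begin{itemize}
\item If $t=\min$, then $f^{[d]}(\bar a)=e^d(\min\bar a)$.
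\item If $t=\mi$, then $f^{[d]}(\bar a)>f^{[d]}(\theta,\dots,\theta)$ whenever all entries of $\bar a$ are at least $\theta$ and some entry is greater than $\theta$.
\item If $t=\tll$, then $f^{[d]}$ is injective.
\end{itemize}
To \emph{merge} a finite non-empty family of strategies, list it with repetitions as $K^1,\dots,K^{2^d}$ and form $f^{[d]}(K^1,\dots,K^{2^d})$. All strategies below arise from $H$ by pinning and applying polymorphisms. By Lemma~\ref{lem:basic} they refine $H$; in particular, their lists at variables from $V$ lie in $C_i$. For $x\in V$, put $\mu(x)=\min H(x)$.

\medskip\noindent\textbf{Case 1: $t=\min$.}
Let $K$ be obtained by merging the strategies $H^{x\mapsto\mu(x)}$ for $x\in V$. Let $y\in V$. The list of $y$ is contained in $H(y)$ in each of these strategies, and it equals $\{\mu(y)\}$ in one of them. Hence $K(y)=\{e^d(\mu(y))\}$. As all these lists are singletons, $K$ orders $V$.

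\medskip\noindent\textbf{Case 2: $t=\mi$.}
We keep $H$ fixed and use induction on $|V|$. Choose $x\in V$ for which $\theta=\mu(x)$ is least, and let
\[
F=\{y\in V\mid H^{x\mapsto\theta}(y)=\{\theta\}\}.
\]
Note that $x\in F$. Let $K$ be obtained by merging the strategies $H^p$ for all $p\in H_{\{x,y\}}$ with $y\in V$ and $p(x)=\theta$. In these strategies, all values of variables from $V$ are at least $\theta$. A variable in $F$ has the list $\{\theta\}$ in each of them. For $y\in V\setminus F$, one of the maps $p$ satisfies $p(y)>\theta$, and then $H^p(y)=\{p(y)\}$. So, with $\theta'=f^{[d]}(\theta,\dots,\theta)$,
\[
K(y)=\{\theta'\}\ \text{ for }y\in F,\qquad \min K(y)>\theta'\ \text{ for }y\in V\setminus F.
\]
By induction, some $\ell$-strategy $K'$ refines $H$ and orders $V\setminus F$. Since lists are finite, there is an increasing bijection $\alpha$ of $\Q$ with
\[
\alpha(\theta')<b<\alpha(a)\qquad\text{for all }b\in\bigcup_{y\in V}K'(y)\text{ and }a\in\bigcup_{y\in V\setminus F}K(y).
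\]
Consider a member $f(\alpha\circ h,h')$ of the strategy $f(\alpha(K),K')$. At a variable in $F$ it takes the value $e(\varepsilon_2(\alpha(\theta')))$. At a variable $y\in V\setminus F$ it takes the larger value $e(\varepsilon_1(h'(y)))$. Thus this strategy makes the variables in $F$ equal, puts them below those in $V\setminus F$, and orders $V\setminus F$ as $K'$ does.

\medskip\noindent\textbf{Case 3: $t=\tll$.}
Let $G$ be the $(\ell+1)$-strategy obtained by merging the strategies $H^p$ for all $p\in H_{\{x,y\}}$ with $x,y\in V$. If $H$ does not force $x=y$, then one of these maps satisfies $p(x)\neq p(y)$. The lists $H^p(x)$ and $H^p(y)$ are then disjoint, and by injectivity of $f^{[d]}$ so are $G(x)$ and $G(y)$. Writing $\nu(x)=\min G(x)$, we conclude that
\begin{equation}\label{eq:ties}
\text{$H$ forces $x=y$ whenever $x,y\in V$ and $\nu(x)=\nu(y)$.}
\end{equation}
Let $\nu_1<\dots<\nu_q$ be the values of $\nu$ on $V$. For each $j$, choose $x_j\in V$ with $\nu(x_j)=\nu_j$ and an increasing bijection $\alpha_j$ of $\Q$ with $\alpha_j(\nu_j)=0$. Put $G^j=\alpha_j(G^{x_j\mapsto\nu_j})$. In this $\ell$-strategy, a variable $y\in V$ with $\nu(y)=\nu_j$ has the list $\{0\}$, by~\eqref{eq:ties}. A variable $y\in V$ with $\nu(y)>\nu_j$ has only positive values. Define
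\[
K^q=G^q,\qquad K^j=f(G^j,K^{j+1})\quad\text{for }j=q-1,\dots,1.
\]
We claim that $K^j$ forces $y<z$ for all $y,z\in V$ with $\nu_j\leq\nu(y)<\nu(z)$. For $j=q$ there is nothing to show. For $j<q$, the claim follows from the first alternative in~\eqref{eq:ll} if $\nu(y)=\nu_j$. Otherwise it follows from the second alternative and the claim for $K^{j+1}$. As $K^1$ refines $H$, it also forces the equalities in~\eqref{eq:ties}. Hence $K^1$ orders $V$.
\end{proof}

\begin{proposition}[Correctness]\label{prop:correct}
If $\A$ has an $\ell_0$-strategy, then it has a solution.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:colour} gives an $(r+3k)$-strategy that forces a colour on every variable. Let $V_i$ be the set of variables of colour $i$. Apply Lemma~\ref{lem:order} to $V_1,\dots,V_k$ in turn. Each application refines the previous strategy, so we end with an $r$-strategy $K$ that forces the same colours and orders every $V_i$.

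The comparisons that $K$ forces among any $x,y,z\in V_i$ are those among $h(x),h(y),h(z)$, for an arbitrary $h\in K_{\{x,y,z\}}$. So the forced comparisons define a linear preorder on $V_i$. Choose $s\colon A\to B$ that maps each $V_i$ into $C_i$ and induces this preorder. For $|W|\leq r$ and $h\in K_W$, the maps $s|_W$ and $h$ satisfy the same basic formulas. Hence $s|_W$ is a homomorphism from $\A[W]$ to $\B$. Every constraint has at most $r$ variables, so $s$ is a solution.
\end{proof}

\section{Fixed-Point Implementation}\label{sec:fp}

We represent $(i,a)\in S=[k]\times[n]$ by the $k$-tuple of numbers that has $a$ in position $i$ and $0$ elsewhere. The set of these codes, and the basic formulas on them, are first-order definable from the order of the number sort, independently of $n$. Hence the restriction to $S$ of each relation $R$ of $\B$ is defined by a first-order formula $R^\#$.

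Let $\bar x=(x_1,\dots,x_{\ell_0})$ range over the input, and let each entry of $\bar a=(a_1,\dots,a_{\ell_0})$ abbreviate a $k$-tuple of number variables ranging over codes. Let $\Hom(\bar x,\bar a)$ be the conjunction of all implications
\[
x_j=x_{j'}\to a_j=a_{j'}\qquad\text{and}\qquad R(x_{j_1},\dots,x_{j_s})\to R^\#(a_{j_1},\dots,a_{j_s}),
\]
where $R$ ranges over the signature and the indices over $[\ell_0]$. It states that $\bar x\mapsto\bar a$ is a partial homomorphism. Our $\FP^*$ sentence is
\[
\Psi\;=\;\forall\bar x\,\exists\bar a\;\neg\Bigl[\operatorname{lfp}_{Z,\bar x\bar a}\ \neg\Hom(\bar x,\bar a)\lor\bigvee_{j=1}^{\ell_0}\exists x_j\,\forall a_j\,Z(\bar x,\bar a)\Bigr](\bar x,\bar a).
\]

\begin{proposition}\label{prop:fp}
If $\B$ satisfies (4), then $\Psi$ defines $\CSP(\B)$.
\end{proposition}

\begin{proof}
The empty instance satisfies $\Psi$ and has a solution, so let $A\neq\emptyset$. Call a position $(\bar x,\bar a)$ \emph{safe} if it lies outside the fixed point.

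Suppose that $\A$ has a solution $s$. Replacing the values in each colour by their ranks changes no basic formula, so we may assume that $s(A)\subseteq S$. By induction on the stages, no position $(\bar x,s(\bar x))$ enters the fixed point. Thus $\Psi$ holds.

Conversely, suppose that $\Psi$ holds. Then safe positions exist, and each of them is a partial homomorphism. Moreover, given a safe position, an index $j$, and $x\in A$, we can replace the $j$-th pair by $(x,a)$ for some $a\in S$ and remain safe. For $|W|\leq\ell_0$, let $H_W$ consist of the restrictions to $W$ of the safe positions whose domain contains $W$. Clearly $H$ is closed under restriction.

Let $V\subseteq W$ and $h\in H_V$. In a safe position extending $h$, keep $|V|$ pairs that cover $V$, and move $|W\setminus V|$ other pairs, one at a time, onto $W\setminus V$. This extends $h$ to a member of $H_W$. Taking $V=\emptyset$ shows that $H_W$ is non-empty, and it is finite because $S$ is. So $H$ is an $\ell_0$-strategy, and Proposition~\ref{prop:correct} yields a solution.
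\end{proof}

\section{Obstructions and the Classification}

It remains to obtain the polymorphisms in (4) from the absence of obstructions. As in~\cite[Section~7]{BG}, we apply the known classifications to the set of colours and to each single colour.

\begin{proposition}\label{prop:converse}
If $\B$ pp-constructs neither $\X$ nor a finite affine structure, then it satisfies (4).
\end{proposition}

\begin{proof}
(b) Regard $\Gamma=\{\widetilde g\mid g\in\Pol(\B)\text{ quaternary}\}$ as a relation of arity $k^4$ on $[k]$. Its preimage $\Gamma'$ under $\pi$ is preserved by $\Pol(\B)$, and hence pp-definable. The maps $\pi$ and $i\mapsto(i,0)$ show that $(B;\Gamma')$ and $([k];\Gamma)$ are homomorphically equivalent. So $\B$ pp-constructs $([k];\Gamma)$. By transitivity and Theorem~\ref{thm:finite}(i), the latter structure has 3-4 weak near-unanimity polymorphisms $w_1,w_2$.

The relation $\Gamma$ contains the four projections. Applying $w_2$ to them gives $w_2\in\Gamma$, so $w_2=\widetilde g_2$ for some $g_2\in\Pol(\B)$. Applying $w_1$ to the first three gives $g\in\Pol(\B)$ with $\widetilde g(x,y,z,u)=w_1(x,y,z)$. Take $g_1(x,y,z)=g(x,y,z,z)$.

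\medskip
(a) Fix $i$ and identify $(i,a)\in C_i$ with $a$. Let $P_1\subseteq P_2\subseteq\cdots$ be finite non-empty sets with union $\Q^2$. Regard $\Gamma_n=\{f|_{P_n}\mid f\in\Pol(\B)\text{ binary}\}$ as a relation of arity $|P_n|$ on $C_i$. It is preserved by $\Pol(\B)$. Hence it is pp-definable in $\B$, and it is invariant under the automorphisms of $(\Q;<)$, so that $(\Q;<,\Gamma_n)$ is temporal. This structure is a retract of $(B;<_i,\Gamma_n)$, so $\B$ pp-constructs it. No constant operation preserves $<$. By transitivity and Theorem~\ref{thm:temporal}, some $t\in\mathcal T$ therefore preserves $\Gamma_n$. Applying $t$ to the two projections gives $t|_{P_n}\in\Gamma_n$. As $\mathcal T$ is finite, the same $t$ has this property for infinitely many $n$, and hence for all $n$. So there are binary polymorphisms $u_n$ that agree with $t$ on $P_n$.

We finish with a standard compactness argument. Enumerate the disjoint union of $B^2$ and $B$ as $z_1,z_2,\dots$, and let $h_n$ be the map that is $u_n$ on $B^2$ and the identity on $B$. For each $j$ there are only finitely many orbits of $j$-tuples. After passing to a diagonal subsequence, we may therefore assume that $h_n$ and $h_{n+1}$ send $(z_1,\dots,z_n)$ into the same orbit, for every $n$. Choose automorphisms $\alpha_n$ recursively so that $\alpha_{n+1}\circ h_{n+1}$ and $\alpha_n\circ h_n$ agree on $z_1,\dots,z_n$. Then $\alpha_n\circ u_n$ converges pointwise to a polymorphism $f_i$, and $\alpha_n|_{C_i}$ converges pointwise to a strictly increasing map $e_i\colon C_i\to C_i$. Since $u_n$ converges to $t$ on $C_i^2$, we have $f_i=e_i\circ t$ there.
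\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:algebraic}]
Theorem~\ref{thm:lower} gives $(1)\Rightarrow(2)$, Proposition~\ref{prop:converse} gives $(2)\Rightarrow(4)$, and Proposition~\ref{prop:fp} gives $(4)\Rightarrow(3)$. Finally, $(3)\Rightarrow(1)$ holds because $\FP^*$ is a fragment of $\FPC$.
\end{proof}

\section{Conclusion and Open Problems}

Whenever a finite-on-top-of-temporal CSP is definable in $\FPC$, it is decided by the existential pebble game on a sample, with $r+3k+2$ pebbles. The proof uses each $f_i$ only through its behaviour on $C_i$ and the fact that it is a polymorphism. We close with two questions.
\begin{itemize}
\item Our algorithm is simpler than that of~\cite{BG}, but it is not faster: the degree of its running time grows with $k$, whereas theirs depends only on the arities. Does the pebble game succeed with a number of pebbles that is independent of $k$?
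\item We use the number sort only to represent the sample. Can it be eliminated? This is the question from~\cite{BG} whether $\FP$ suffices, which our proof does not settle.
\end{itemize}

\end{document}
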